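\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the majorization theorem in $\mathbb{Z}_2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Majorization theorems identify the sets of given sizes whose sums are most concentrated. Huczynska, Rakhmonov and Yip recently showed, by iterating a family of compressions, that in $\Z_2^n$ the initial segments of the binary order have this property. We prove their theorem by a direct induction on $n$. After taking complements, either the bound is trivial or every set is small enough to be folded into a hyperplane in one step. The same step gives a short proof of their description of the sets with the most additive $k$-tuples for odd $k$.
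\end{abstract}

\maketitle

\section{Introduction}

Many inequalities express the fact that one distribution of mass is more concentrated than another. Majorization, which goes back to Muirhead, Schur, and Hardy, Littlewood and P\'olya, makes this comparison precise.

\begin{definition}
For nonincreasing real sequences $\lambda=(\lambda_1,\dots,\lambda_m)$ and $\mu=(\mu_1,\dots,\mu_m)$, we write $\lambda\preccurlyeq\mu$, and say that $\mu$ \emph{majorizes} $\lambda$, if
\[
\lambda_1+\dots+\lambda_\ell\leq\mu_1+\dots+\mu_\ell\qquad(1\leq\ell\leq m),
\]
with equality when $\ell=m$.
\end{definition}

In additive combinatorics, the sequence of interest lists the numbers $r_{A_1+\dots+A_k}(\mathbf{x})$ of ways to write a group element $\mathbf{x}$ as $\mathbf{x}_1+\dots+\mathbf{x}_k$ with $\mathbf{x}_i\in A_i$. Among sets of given sizes, intervals are extremal in the integers \cite[Chapter X]{HLP}. Lev \cite{Lev} derived the same conclusion in $\Z_p$ from Pollard's theorem \cite{Pollard}.

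The case of $\Z_2^n$ was settled by Huczynska, Rakhmonov and Yip \cite{HRY}, whose notation we follow. Put $q\coloneqq2^n$, read the elements of $\Z_2^n$ as the binary expansions of $0,1,\dots,q-1$, and let $\IS_a$ consist of the first $a$ of them. Our purpose is to give a simpler proof of their main result.

\begin{thm}[{\cite[Theorem 1.3]{HRY}}]\label{thm:majorization}
If $A_1,\dots,A_k,B\subseteq\Z_2^n$ have sizes $a_1,\dots,a_k,b$, then
\begin{equation}\label{eq:setwise}
\sum_{\mathbf{x}\in B}r_{A_1+\dots+A_k}(\mathbf{x})
\leq
\sum_{\mathbf{x}\in\IS_b}r_{\IS_{a_1}+\dots+\IS_{a_k}}(\mathbf{x}).
\end{equation}
Hence $\lambda\preccurlyeq\mu$, where $\lambda$ and $\mu$ list in nonincreasing order the $q$ values of $r_{A_1+\dots+A_k}$ and of $r_{\IS_{a_1}+\dots+\IS_{a_k}}$, respectively.
\end{thm}

The only earlier proof that we know of is the one in \cite[Section 3]{HRY}. It attaches a compression operator to each nonzero vector. A decomposition into two-point fibres, together with a separate inequality in $\Z_2$, shows that no such operator decreases the left side of \eqref{eq:setwise}. The sets fixed by all the operators are then classified, and a weight function shows that repeated compression reaches them.

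Our proof needs no such iteration, and so no classification of fixed sets or termination argument. The inequality is unaffected when two sets are replaced by their complements. Apart from a trivial case, this lets us assume that every set has at most $q/2$ elements. We then cut each set into two parts along a hyperplane $H$, replace one part by an initial segment of $H$, and replace the other by a \emph{final} segment of $H$. The size assumption keeps the two segments apart, so the whole problem now lies in $H$ and induction applies. We call this step \emph{folding}.

\subsection{Additive \texorpdfstring{$k$}{k}-tuples in \texorpdfstring{$\Z_2^n$}{Z2n}}
The induction is easiest to run when $B$ is treated like the other sets.

\begin{definition}
For $k\geq2$ and $A_1,\dots,A_k\subseteq\Z_2^n$, let $r_k(A_1,\dots,A_k)$ be the number of tuples in $A_1\times\dots\times A_k$ with sum $\mathbf{0}$. These are the \emph{additive $k$-tuples}. We abbreviate $r_k(A,\dots,A)$ to $r_k(A)$ and put
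\[
M(a_1,\dots,a_k)\coloneqq r_k(\IS_{a_1},\dots,\IS_{a_k}).
\]
\end{definition}

Inequality \eqref{eq:setwise} is the following statement for $k+1$ sets.

\begin{thm}[{\cite[Theorem 1.5]{HRY}}]\label{thm:tuples}
If $k\geq2$ and $A_1,\dots,A_k\subseteq\Z_2^n$ have sizes $a_1,\dots,a_k$, then
\begin{equation}\label{eq:tuples}
r_k(A_1,\dots,A_k)\leq M(a_1,\dots,a_k).
\end{equation}
\end{thm}

Folding also makes it easy to follow the case of equality. As a by-product we recover the next theorem, which was originally proved by undoing compressions one at a time and extending partially additive maps to linear functionals.

\begin{thm}[{\cite[Theorem 1.6]{HRY}}]\label{thm:equality}
Suppose that $k\geq3$ is odd and $1\leq b\leq q$, and let $Q$ be the least power of two with $Q\geq b$. The $b$-element sets $B\subseteq\Z_2^n$ for which $r_k(B)$ is largest are exactly those contained in a subgroup $K$ of order $Q$ with $r_k(K\setminus B)=0$.
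\end{thm}

\subsection{Related methods}
Applying an induction hypothesis on the cosets of a subgroup is familiar from the work of Bollob\'as and Leader on sumsets \cite{BL}. In the account of their method in \cite[Section 2.3]{EZ}, this is repeated until the sets stabilize, and the stable sets are then examined. Samotij and Sudakov \cite{SS} minimized $r_3(A)$ in $\Z_2^n$ by an induction on $n$ that relies on an eigenvalue bound.

The elementary facts in Section~\ref{sec:prelim} all appear in \cite{HRY}, where they serve to draw consequences from Theorem~\ref{thm:majorization}. Complementation is also a known device for Riesz--Sobolev inequalities on compact groups \cite{CI}, and sorting two halves in opposite directions is the idea behind Batcher's bitonic sorting network \cite{Batcher}. Our contribution is the observation that complementation makes room for a single fold, and that this proves the theorem.

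\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes conventions and proves two identities. Theorems~\ref{thm:tuples} and~\ref{thm:majorization} are proved in Section~\ref{sec:folding}, without appeal to any outside result. Section~\ref{sec:extremal}, which is not needed for them, contains the proof of Theorem~\ref{thm:equality}.

\section{Notation and preliminaries}\label{sec:prelim}

We allow $n=0$, when $\Z_2^n$ is the trivial group. For $n\geq1$, we identify $\Z_2^{n-1}$ with the subgroup $H\coloneqq\IS_{q/2}$ of strings whose leading digit is $0$. The initial segments of $H$ are initial segments of $\Z_2^n$, so $M(a_1,\dots,a_k)$ does not depend on the dimension in which it is computed.

Write $A^c$ for the complement of $A$ in $\Z_2^n$ and $\mathbf{1}$ for the all-ones string. Adding $\mathbf{1}$ sends the string of value $t$ to the string of value $q-1-t$, so it reverses the order. Thus $\IS_a+\mathbf{1}$ consists of the last $a$ elements, and
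\begin{equation}\label{eq:reverse}
\IS_a^c=\IS_{q-a}+\mathbf{1}.
\end{equation}
In the same way, adding the last element $\mathbf{u}\coloneqq01\dots1$ of $H$ reverses the order of $H$.

\begin{lemma}\label{lem:basic}
Let $A_1,\dots,A_k\subseteq\Z_2^n$ have sizes $a_1,\dots,a_k$.
\begin{enumerate}[label=\arabic*)]
\item Translating an even number of the sets by the same vector does not change $r_k(A_1,\dots,A_k)$.
\item For each $i$,
\[
r_k(A_1,\dots,A_i,\dots,A_k)+r_k(A_1,\dots,A_i^c,\dots,A_k)=\prod_{j\neq i}a_j.
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Part 1 holds because an even number of copies of a vector sum to $\mathbf{0}$. In part 2, the left side counts the zero-sum tuples whose $i$th entry is unrestricted, and each choice of the other entries gives exactly one of these.
\end{proof}

\section{Folding and proof of the majorization theorem}\label{sec:folding}

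\begin{proof}[Proof of Theorem \ref{thm:tuples}]
We use induction on $n$. For $n=0$ every set is an initial segment, so let $n\geq1$.

Two applications of part 2 of Lemma~\ref{lem:basic} give
\[
r_k(A_1,A_2,A_3,\dots,A_k)-r_k(A_1^c,A_2^c,A_3,\dots,A_k)=(a_1+a_2-q)\prod_{j\geq3}a_j.
\]
For initial segments, by \eqref{eq:reverse} and part 1, the left side of this identity is
\[
M(a_1,a_2,a_3,\dots,a_k)-M(q-a_1,q-a_2,a_3,\dots,a_k).
\]
So complementing two of the sets changes both sides of \eqref{eq:tuples} by the same amount. Complement the sets with more than $q/2$ elements in pairs. At most one such set is left, and by symmetry we may assume that $a_2,\dots,a_k\leq q/2$. There are two cases.

\smallskip
1) Suppose that $a_1>q/2$. Then $\IS_{a_2}+\dots+\IS_{a_k}\subseteq H\subseteq\IS_{a_1}$, so $M(a_1,\dots,a_k)=a_2\cdots a_k$. This is at least $r_k(A_1,\dots,A_k)$ by part 2 of Lemma~\ref{lem:basic}.

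\smallskip
2) Suppose that $a_1\leq q/2$. Fix $\mathbf{e}\notin H$ and write $A_i=A_i^0\sqcup(A_i^1+\mathbf{e})$ with $A_i^0,A_i^1\subseteq H$. Let
\[
F_i^0\coloneqq\IS_{|A_i^0|},\qquad F_i^1\coloneqq\IS_{|A_i^1|}+\mathbf{u}.
\]
These are the first $|A_i^0|$ and the last $|A_i^1|$ elements of $H$. They are disjoint because $a_i\leq|H|$, so $F_i\coloneqq F_i^0\sqcup F_i^1$ is a subset of $H$ of size $a_i$. With $\eps$ running over the vectors in $\{0,1\}^k$ that have an even number of ones, we have
\begin{align}
r_k(A_1,\dots,A_k)
&=\sum_{\eps}r_k(A_1^{\eps_1},\dots,A_k^{\eps_k})\label{eq:split}\\
&\leq\sum_{\eps}r_k(F_1^{\eps_1},\dots,F_k^{\eps_k})\label{eq:sort}\\
&\leq r_k(F_1,\dots,F_k)\label{eq:merge}\\
&\leq M(a_1,\dots,a_k).\label{eq:finish}
\end{align}
Here \eqref{eq:split} holds because a zero-sum tuple has an even number of entries outside $H$, and the corresponding translations by $\mathbf{e}$ cancel. Inequality \eqref{eq:sort} is the induction hypothesis in $H$, applied to each term, since the translations by $\mathbf{u}$ cancel as well. Inequality \eqref{eq:merge} holds because the products $F_1^{\eps_1}\times\dots\times F_k^{\eps_k}$ are disjoint subsets of $F_1\times\dots\times F_k$. Finally, \eqref{eq:finish} is the induction hypothesis in $H$ once more.
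\end{proof}

The passage to majorization is routine, and is the same as in \cite{HRY}.

\begin{proof}[Proof of Theorem \ref{thm:majorization}]
The two sides of \eqref{eq:setwise} equal $r_{k+1}(A_1,\dots,A_k,B)$ and $M(a_1,\dots,a_k,b)$, so Theorem~\ref{thm:tuples} gives the inequality. Now let $B$ consist of $\ell$ points at which $r_{A_1+\dots+A_k}$ is largest. The left side of \eqref{eq:setwise} is then $\lambda_1+\dots+\lambda_\ell$. The right side is a sum of $\ell$ entries of $\mu$, and so is at most $\mu_1+\dots+\mu_\ell$. Since $\lambda$ and $\mu$ both have total $a_1\cdots a_k$, we obtain $\lambda\preccurlyeq\mu$.
\end{proof}

\begin{remark}
The same induction works for subsets $A_1,\dots,A_k$ of any group $G$ of order $2^n$, abelian or not: the equation $x_1\cdots x_k=1$ has at most $M(a_1,\dots,a_k)$ solutions with $x_i\in A_i$. Any choice of $k-1$ entries still extends to exactly one solution in $G^k$, so complementation and case 1 go through, with the large set in any position.

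In case 2, choose a subgroup $G_0$ of index two and $g\notin G_0$, and put $A_i^0\coloneqq A_i\cap G_0$ and $A_i^1\coloneqq A_i\setminus G_0$. Given $\eps$ with an even number of ones, let $g_i\coloneqq g$ if $\eps_1+\dots+\eps_i$ is odd and $g_i\coloneqq1$ otherwise. Then $g_0=g_k=1$, so the substitution $x_i\mapsto g_{i-1}x_ig_i^{-1}$ preserves the product. It moves every $A_i^{\eps_i}$ into $G_0$, where the induction hypothesis applies. With $F_i\subseteq\Z_2^{n-1}$ defined as before, \eqref{eq:split}--\eqref{eq:finish} follow.
\end{remark}

\section{The structure of extremizers when \texorpdfstring{$k$}{k} is odd}\label{sec:extremal}

In this section $k\geq3$ is odd. Call a set $B$ \emph{extremal} if $r_k(B)=r_k(\IS_{|B|})$. By Theorem~\ref{thm:tuples}, these are the sets that maximize $r_k$ for their size. The property is preserved by injective linear maps and does not depend on the ambient dimension.

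\begin{lemma}\label{lem:span}
A nonempty extremal set contains more than half of the elements of its linear span.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:span}]
Let $B$ be such a set. We use induction on the dimension $n$ of its span, the case $n=0$ being clear. For $n\geq1$, identify the span with $\Z_2^n$ in such a way that $B$ contains the standard basis, and suppose that $|B|\leq q/2$.

Apply case 2 of the proof of Theorem~\ref{thm:tuples} with every $A_i$ equal to $B$, and omit the subscript $i$. As $B$ is extremal, equality holds in \eqref{eq:merge} and in every term of \eqref{eq:sort}. The term $\eps=(0,\dots,0)$ shows that $B\cap H$ is extremal. This set is nonempty, because $r_k(B)>0$ and a zero-sum tuple of odd length has an entry in $H$. It also spans $H$, so by induction $|F^0|=|B\cap H|>|H|/2$.

Consequently $F^0$ meets $F^0+\mathbf{u}$, that is, $\mathbf{u}=\mathbf{x}+\mathbf{y}$ for some $\mathbf{x},\mathbf{y}\in F^0$. We also have $\mathbf{0}\in F^0$, and $\mathbf{u}\in F^1$ because $B\not\subseteq H$. Hence $(\mathbf{u},\mathbf{x},\mathbf{y},\mathbf{0},\dots,\mathbf{0})$ is a zero-sum tuple of elements of $F$ with exactly one entry in $F^1$. It makes \eqref{eq:merge} strict, a contradiction.
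\end{proof}

We finish with the complementation argument of \cite[Section 5]{HRY}.

\begin{proof}[Proof of Theorem \ref{thm:equality}]
By Lemma~\ref{lem:span}, an extremal set of size $b$ spans a subgroup of order $Q$. It therefore suffices to decide which $b$-element subsets $B$ of a subgroup $K$ of order $Q$ are extremal.

Apply part 2 of Lemma~\ref{lem:basic} inside $K$, complementing the $k$ copies of $B$ one after another. Since $k$ is odd, the alternating sum of the resulting identities shows that $r_k(B)+r_k(K\setminus B)$ depends only on $k$, $b$ and $Q$. To evaluate it, take $K=\IS_Q$ and $B=\IS_b$. As $b>Q/2$, the set $K\setminus B$ is then empty or lies in the nontrivial coset of $\IS_{Q/2}$ in $K$, so it has no zero-sum tuple of odd length. Thus, for all $B$ and $K$ as above,
\[
r_k(B)+r_k(K\setminus B)=r_k(\IS_b),
\]
and $B$ is extremal if and only if $r_k(K\setminus B)=0$.
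\end{proof}

\end{document}
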